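# Expanders for the compressible Navier–Stokes equations by a single contraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Germain and Iwabuchi constructed smooth and cavitating forward self-similar solutions of the heat-conducting compressible Navier–Stokes equations. They treat the two families separately, each by a local construction, a continuation argument and an asymptotic analysis. We obtain both families, with their bounds and asymptotics, from one contraction in a Banach algebra of continuous functions on $[0,\infty]$. Only scale-invariant smallness conditions are needed.

## 1. The result

Let $d\ge3$, $R,C_V,\kappa>0$ and $\nu:=2\mu+\lambda>0$. The last condition follows from the usual assumptions $\mu>0$, $2\mu+d\lambda\ge0$. Consider on $\mathbb R^d$ the system
$$
\begin{aligned}
&\partial_t\rho+\operatorname{div}(\rho u)=0,\\
&\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)+\nabla(R\rho\vartheta)=\operatorname{div}\tau,\\
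&\partial_t(\rho e)+\operatorname{div}\big((\rho e+R\rho\vartheta)u\big)-\kappa\Delta\vartheta=\operatorname{div}(\tau u),
\end{aligned}
$$
where $e=C_V\vartheta+\frac12|u|^2$ and $\tau=\lambda(\operatorname{div}u)\,\mathrm{Id}+\mu(\nabla u+\nabla u^T)$. We call $(P,U,\Theta)$ a *profile* if
$$
\rho=P(r),\qquad u=\frac{U(r)}{\sqrt t}\frac{x}{|x|},\qquad \vartheta=\frac{\Theta(r)}t,\qquad r=\frac{|x|}{\sqrt t},
$$
is a solution. Unless stated otherwise, constants depend only on $d,R,C_V,\kappa,\mu,\lambda$.

**Theorem.** *There is $c_0>0$ with the following property. Let $p,\Theta_0>0$, put $\theta=p\Theta_0$, and assume one of the following.*

- **(S)** *$\alpha=\delta=0$ and $\theta<c_0$.*
- **(C)** *$\alpha,\delta>0$, $\ p\delta^2\le\frac12$, and $\zeta:=\dfrac\theta\alpha+\dfrac{\alpha^2}\theta+\Lambda<c_0$, where $\Lambda=\alpha\log\dfrac1{p\delta^2}$.*

*Put $\beta=\frac{2d\alpha}{1-2\alpha}$ and $s=\sqrt p\,r$. There is a profile, smooth on $(0,\infty)$, with $P\in C[0,\infty)$, $U,\Theta\in C^1[0,\infty)$ and*
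$$
P(\delta)=p,\qquad U(0)=0,\qquad U'(0)=\alpha,\qquad \Theta(0)=\Theta_0,\qquad\Theta'(0)=0,
$$
*which has the following properties.*

**(a) Global bounds.** *We have $P\asymp p$ in case (S), and $P\asymp p\min\{1,(r/\delta)^\beta\}$ in case (C). In both cases,*
$$
\frac{|U|}r+|U'|\lesssim\frac{\alpha+\theta}{1+s^2},\qquad \Theta\asymp\frac{\Theta_0}{1+s^2},\qquad |r\Theta'|\lesssim\frac{\Theta_0s^2}{(1+s^2)^2}.
$$

**(b) Behaviour at infinity.** *For $s\ge1$,*
$$
P=P_\infty\big(1+O(s^{-2})\big),\quad U=\frac{U_\infty}r\big(1+O(s^{-2})\big),\quad \Theta=\frac{\Theta_\infty}{r^2}\big(1+O(s^{-2})\big).
$$
*In case (S),*
$$
P_\infty=p(1+O(\theta)),\quad U_\infty=-2R\Theta_0(1+O(\theta)),\quad \Theta_\infty=\frac{2(d-2)\kappa\Theta_0}{C_Vp}(1+O(\theta)).
$$
*In case (C),*
$$
P_\infty=p(1+O(\Lambda)),\quad U_\infty=\frac{2d\nu\alpha}p(1+O(\Lambda)),\quad \Theta_\infty=\frac{2(d-2)\kappa\Theta_0}{C_Vp}\Big(1+O\Big(\Lambda+\frac{\alpha^2}\theta\Big)\Big).
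$$

**(c) The origin in case (S).** *Near $0$, the functions $P,U/r,\Theta$ are convergent power series in $r^2$. Moreover $|U|/r+|U'|\lesssim\theta s^2$ for all $r$. This is the only profile in $C^1[0,\infty)^3$ with $P(0)=p$, $\Theta(0)=\Theta_0$ and with $U/r^2$, $U'/r$, $\Theta'/r$ bounded near $0$.*

**(d) The origin in case (C).** *The density $P$ is Hölder continuous with exponent $\beta$. There is a constant $A=1+O(\zeta)$ such that, for $s\le1$,*
$$
P=Ap\,(r/\delta)^\beta\big(1+O(\zeta s^\beta)\big),\qquad U=\alpha r\big(1+O(s^\beta)\big),\qquad \Theta=\Theta_0\big(1+O(s^2)\big).
$$

**(e) The sets of data.** *The triples $(P_\infty,U_\infty,\Theta_\infty)$ obtained in case (S) form a smooth two-dimensional manifold. Those obtained in case (C) contain a nonempty open subset of $\mathbb R^3$.*

By (a), (b) and dominated convergence, the solution attains the data $(P_\infty,\ U_\infty x/|x|^2,\ \Theta_\infty/|x|^2)$ in $L^1_{\rm loc}$ as $t\to0$.

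### Previous work and what is new

Both families are due to Germain and Iwabuchi [1]. Case (S) is their Theorems 1.1 and 3.2, with $p=P_0$. Case (C) is their Theorems 1.2 and 4.2, with $p=P_\delta$. Their additional assumption that $P_\delta,\delta,\Theta_0$ are separately small is not needed here. One expansion printed in [1], that of the cavitating density at the origin, is false as written. Section 6 proves this, and (d) is the corrected statement.

The proof in [1] is the only one I know. Its scheme is also followed in [2] for degenerate viscosities. For each family it has three stages:

1. a contraction in a weighted $C^1$ space near the origin;
2. a continuation argument with a hierarchy of bootstrap constants, in which an integration by parts exposes a cancellation in $\operatorname{div}u$;
3. a separate analysis at infinity.

The contribution of this paper is a proof that replaces these six stages by one linear lemma and one contraction. It rests on three observations.

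- In suitable variables, no nonlinear term contains a derivative. The density can then be controlled without estimating $\operatorname{div}u$.
- The required behaviour at $0$ and $\infty$ defines a Banach algebra. The nonlinear estimates reduce to counting small factors, and the asymptotics follow from membership in the algebra.
- The non-smooth behaviour $P\sim r^\beta$ matters only in the pressure term. Once the response to the pressure is split off, the same map handles (S) and (C).

Integrating the momentum and energy equations from the origin is taken from [1]. The form (2.1) of mass conservation is classical for self-similar flows; see [4]. It also appears, together with the combination $\kappa\Theta+\frac\nu2U^2$, in the nonexistence proof for backward solutions in [3, §3].

## 2. Equations with no derivatives in the nonlinear terms

Write $D=r\frac d{dr}$ and
$$
v=\frac Ur,\qquad H=\Theta+\frac\nu{2\kappa}U^2,\qquad E=C_V\Theta+\frac12U^2,
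$$
$$
F=PU^2,\qquad G=rUP(E+R\Theta)-\lambda(d-1)U^2 .
$$
At $t=1$ we have $\operatorname{div}u=(D+d)v$ and $\operatorname{div}\tau=\nu\nabla\operatorname{div}u$. The radial component of $\kappa\nabla\vartheta+\tau u$ is $\kappa H'+\lambda(d-1)U^2/r$. The total energy flux is therefore $(G-\kappa DH)\,x/r^2$, with divergence $r^{-2}(D+d-2)(G-\kappa DH)$. The three conservation laws become
$$
D\big((1-2v)P\big)=2d\,vP,\tag{2.1}
$$
$$
\begin{aligned}
D\big(\nu(D+d)v+\tfrac12r^2Pv-RP\Theta\big)&=(D+d-1)F,\\
D\big(\kappa(D+d-2)H+\tfrac12r^2PE\big)&=(D+d-2)G.
\end{aligned}\tag{2.2}
$$
It suffices to solve them for $r>0$. With the regularity in the theorem, all fluxes are locally bounded, so the equations then hold across $x=0$ in the sense of distributions.

These equations are invariant under
$$
(P,U,\Theta)\longmapsto\big(pP,\ p^{-1/2}U,\ p^{-1}\Theta\big)(\sqrt p\,r).\tag{2.3}
$$
This scaling preserves $\alpha$, $p\Theta_0$, $p\delta^2$ and statements (a)–(d). **From now on $p=1$**, so $\Theta_0=\theta$ and $s=r$.

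Set
$$
w=\frac1{1+r^2},\qquad m=r^2w=1-w,\qquad If(r)=\int_0^1\big(f(r\xi)-f(0)w(r\xi)\big)\frac{d\xi}\xi .
$$
Thus $Dm=2mw$ and $DIf=f-f(0)w$.

Suppose $P$ is continuous and $U,\Theta$ are $C^1$, with $U(0)=0$, $U'(0)=\alpha$ and $\Theta(0)=\theta$. Then $v=\alpha$ and $Dv=DH=0$ at the origin, and $F,G$ vanish there to second order. Integrating from $0$ shows that (2.2) is equivalent to
$$
\begin{aligned}
L_1v&=d\nu\alpha+R\big(P\Theta-(P\Theta)(0)\big)+\tfrac12(1-P)r^2v+N_1,\\
L_2H&=(d-2)\kappa\theta+\tfrac12C_V(1-P)r^2H+N_2,
\end{aligned}\tag{2.4}
$$
where
$$
\begin{aligned}
L_1&=\nu(D+d)+\tfrac12r^2,& N_1&=F+(d-1)IF,\\
L_2&=\kappa(D+d-2)+\tfrac12C_Vr^2,\qquad& N_2&=G+(d-2)IG+\tfrac14\big(C_V\nu/\kappa-1\big)r^2F .
\end{aligned}
$$
In the region $r>0$, $v<\frac12$, equations (2.1) and (2.4) form a smooth first-order ODE system for $\big((1-2v)P,\,v,\,H,\,IF,\,IG\big)$. Solutions are therefore smooth there, and Cauchy–Lipschitz uniqueness applies.

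## 3. The linear lemma

For $0<\sigma\le2$, let $X_\sigma$ be the space of $f\in C[0,\infty]$ with
$$
\|f\|_\sigma=\sup|f|+\sup_{0<r\le1}r^{-\sigma}|f(r)-f(0)|+\sup_{r\ge1}r^2|f(r)-f(\infty)|<\infty .
$$
It is a Banach algebra containing $1,w,m$, with $\|fg\|_\sigma\le\|f\|_\sigma\|g\|_\sigma$. The norm increases with $\sigma$, and multiplication by $m$ restores the best exponent:
$$
\|mf\|_2\lesssim\|f\|_\sigma.\tag{3.1}
$$
All implicit constants are independent of $\sigma$.

**Lemma.** *Let $f\in X_\sigma$ and $i\in\{1,2\}$.*

1. *If $f(\infty)=0$, then $\|If\|_\sigma\lesssim\sigma^{-1}\|f\|_\sigma$.*
2. *The equation $L_iy=f$ has exactly one solution that is bounded near $0$. Writing it as $y=wS_if$, we have*
$$
\|S_if\|_\sigma\lesssim\|f\|_\sigma,\qquad |Dy|\lesssim\|f\|_\sigma\min(r^\sigma,r^{-2}),\qquad S_i1\gtrsim1 .
$$

*Proof.* Normalize $\|f\|_\sigma=1$. Part 1 follows by integrating $|f-f(0)w|\lesssim\min(r^\sigma,r^{-2})$ against $dr/r$.

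Each $L_i$ is a positive multiple of an operator $L=D+k+2br^2$ with $k\ge1$ and $b>0$, so it suffices to treat $L$. Its homogeneous solution $r^{-k}e^{-br^2}$ is unbounded at $0$. The bounded solution of $Ly=f$ is
$$
y(r)=\int_0^1\xi^{k-1}e^{-br^2(1-\xi^2)}f(r\xi)\,d\xi.\tag{3.2}
$$
For $r\le1$ this gives $y/w=f(0)/k+O(r^\sigma)$.

Put $c=f(\infty)/(2b)$. Since $Lw=2b+O(w)$, we have $L(y-cw)=O(w)$ on $(0,\infty)$. Apply (3.2) to $y-cw$ and split the integral at $\xi=\frac12$. For $r\ge1$,
$$
|y-cw|\lesssim\int_0^1e^{-br^2(1-\xi)}w(r\xi)\,d\xi\lesssim e^{-br^2/2}+r^{-4}\lesssim r^{-4}.
$$
Thus $y/w=c+O(r^{-2})$, and $\|y/w\|_\sigma\lesssim1$.

It follows that $Dy=f-(kw+2bm)\,y/w$ is bounded in $X_\sigma$. It vanishes at $0$ and at $\infty$, which gives the derivative bound. Finally, for $f=1$ the function $y/w$ is continuous and positive on the compact interval $[0,\infty]$. ∎

## 4. The contraction

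In case (S), put $\gamma=\frac12$ and $\Lambda=0$. In case (C) we have $\theta\le\alpha\le\zeta^2$, so $\beta\asymp\alpha$ is small. There we allow any $\gamma\in(0,\beta]$, and we take $\gamma=\beta$ except in the proof of (e). Put
$$
\varepsilon=\alpha+\theta,\qquad \eta=\frac\theta\gamma+\frac{\alpha^2}\theta+\Lambda,\qquad\text{so that}\qquad \varepsilon\lesssim\eta,\quad \varepsilon^2\lesssim\eta\theta .
$$
We assume that $\eta$ is small. With the stated choices of $\gamma$, we have $\eta\le2c_0$.

**The reference density.** Let $P_*=m^{\beta/2}$, so that $DP_*=\beta wP_*$. In case (S), $P_*\equiv1$. In case (C), we have $P_*\le r^\beta$, $\ 0\le1-P_*\le w$ and
$$
m(1-P_*)\le\tfrac\beta2\,m\log\tfrac1m\lesssim\alpha\min(r,r^{-2}).
$$
Hence, in both cases,
$$
\|P_*\|_\gamma\lesssim1,\qquad \|m(1-P_*)\|_1\lesssim\alpha,\qquad|\log P_*(\delta)|\lesssim\Lambda.\tag{4.1}
$$

**The map.** The unknown is $Y=(V,W,h)\in X_1\times X_\gamma\times X_1$. Given $Y$, define
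$$
v=w(\alpha V+\theta W),\qquad H=\theta wh,\qquad U=rv,\qquad\Theta=H-\frac\nu{2\kappa}U^2,
$$
$$
\psi=I\Big[\frac{2d\,v}{1-2v}\Big]-\log(1-2v),\qquad \phi=\psi-\psi(\delta)-\log P_*(\delta),\qquad P=P_*e^\phi.\tag{4.2}
$$
If $v(0)=\alpha$, then $D\log\big((1-2v)P\big)=2d\,v/(1-2v)$. In that case $P$ is exactly the solution of (2.1) with $P(\delta)=1$.

Define $\mathcal TY=(V^+,W^+,h^+)$ by
$$
\begin{aligned}
V^+&=S_1\big[d\nu+\tfrac12m(1-P)V\big],\\
W^+&=S_1\big[\tfrac R\theta\big(P\Theta-(P\Theta)(0)\big)+\tfrac12m(1-P)W+N_1/\theta\big],\\
h^+&=S_2\big[(d-2)\kappa+\tfrac12C_V\,m(1-P)h+N_2/\theta\big].
\end{aligned}
$$
At a fixed point, (3.2) gives $V(0)=h(0)=1$ and $W(0)=0$. Hence $v(0)=\alpha$ and $\Theta(0)=\theta$, and (2.1) holds. Adding $\alpha$ times the first line to $\theta$ times the second gives the first equation of (2.4). The third line gives the second equation. So a fixed point solves (2.1) and (2.4).

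The velocity is split because $I$ costs a factor $1/\gamma\asymp1/\alpha$ on $X_\gamma$ in case (C). With the splitting, this factor falls only on terms of size $\theta$.

**The main part of the map.** Put
$$
V_*=S_1[d\nu],\qquad h_*=S_2[(d-2)\kappa],\qquad Kh=R\,S_1\big[P_*wh-P_*(0)h(0)\big].
$$
By (4.1) and the lemma, $\|Kh\|_\gamma\le M\|h\|_1$ for a constant $M\ge1$. We use the norm
$$
\|Y\|=\|V\|_1+\frac1{2M}\|W\|_\gamma+\|h\|_1 .
$$
The affine map $\mathcal T_0Y=(V_*,Kh,h_*)$ has Lipschitz constant at most $\frac12$ and fixed point $Y_*=(V_*,Kh_*,h_*)$. Let $\mathcal B$ be the closed unit ball about $Y_*$.

**The remainder.** Write $O_\sigma(a)$ for a map $\mathcal B\to X_\sigma$ whose supremum norm **and Lipschitz constant** are both $\lesssim a$. Since $X_\sigma$ is a Banach algebra, $O_\sigma(a)O_\sigma(b)=O_\sigma(ab)$. For the same reason, substituting a small $O_\sigma(a)$ into a fixed convergent power series with no constant term gives $O_\sigma(a)$. In particular,
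$$
\frac{2d\,v}{1-2v}=2d\alpha wV+2d\theta wW+\frac{4d\,v^2}{1-2v}=wO_1(\alpha)+wO_\gamma(\theta).
$$
Part 1 of the lemma, applied to each summand, gives $\psi=O_\gamma(\alpha+\theta/\gamma)$. By (4.1) and (3.1),
$$
\phi=O_\gamma(\eta),\qquad P=P_*+O_\gamma(\eta),\qquad m(1-P)O_\gamma(1)=O_1(\eta).\tag{4.3}
$$
For the last relation, note that $m(1-P)=O_1(\eta)$ vanishes at $0$, and that $\|fg\|_1\lesssim\|f\|_1\|g\|_\gamma$ whenever $f(0)=0$.

Directly from the definitions,
$$
rU=mO_\gamma(\varepsilon),\qquad U^2=mwO_\gamma(\varepsilon^2),\qquad\Theta=\theta w\big(h+O_\gamma(\eta)\big).\tag{4.4}
$$
Hence $F$ and $G$ are $mwO_\gamma(\varepsilon^2)$, and $r^2F=m^2O_\gamma(\varepsilon^2)$. By (3.1) and part 1 of the lemma with $\sigma=2$,
$$
N_1,\,N_2=O_2(\varepsilon^2)=O_2(\eta\theta).\tag{4.5}
$$

Insert (4.3)–(4.5) into the definition of $\mathcal T$. Since $S_1,S_2$ are bounded, $\mathcal T-\mathcal T_0$ has supremum norm and Lipschitz constant at most $C\eta$ on $\mathcal B$. If $C\eta\le\frac14$, then $\mathcal T$ is a $\frac34$-contraction that maps $\mathcal B$ into the concentric ball of radius $\frac34$.

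It therefore has a unique fixed point $Y=\lim_n\mathcal T^nY_*$ in $\mathcal B$. The iterates do not depend on $\gamma$, so neither does $Y$.

## 5. Proof of the theorem

**(a)** By (4.3), $P\asymp P_*$. In case (C) we have $\delta^{-\beta}=e^{O(\Lambda)}$, so $P_*\asymp\min\{1,(r/\delta)^\beta\}$. Since $h=h_*+O(\eta)$ and $h_*\asymp1$, (4.4) gives $\Theta\asymp\theta w$.

By (2.4), $\|L_1v\|_\gamma\lesssim\varepsilon$ and $\|L_2H\|_2\lesssim\theta$. The lemma gives
$$
|v|\lesssim\varepsilon w,\qquad |Dv|\lesssim\varepsilon\min(r^\gamma,r^{-2}),\qquad|DH|\lesssim\theta mw.\tag{5.1}
$$
Now use $U'=v+Dv$ and $r\Theta'=DH-\frac\nu\kappa r^2vU'$. They give the remaining bounds, and show that $U,\Theta\in C^1[0,\infty)$ with $U'(0)=\alpha$ and $\Theta'(0)=0$. By Section 2, $(P,U,\Theta)$ is a profile and is smooth on $(0,\infty)$.

**(b)** By (4.3) and (4.4), the functions $P$, $rU/\varepsilon$ and $r^2\Theta/\theta$ are bounded in $X_\gamma$. They therefore converge at infinity with error $O(r^{-2})$. Letting $r\to\infty$ in (2.4), and using (4.5) and (5.1), we obtain
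$$
\tfrac12P_\infty U_\infty=d\nu\alpha-RP(0)\theta+O(\varepsilon^2),\qquad \tfrac12C_VP_\infty\Theta_\infty=(d-2)\kappa\theta+O(\varepsilon^2).
$$
In case (S), $P(0)=1$, $\varepsilon=\theta$, and $P_\infty=1+O(\theta)$ by (4.3). In case (C), $P(0)=0$ and $\varepsilon\le2\alpha\lesssim\Lambda$, while (2.1) and (5.1) give
$$
\log P_\infty=\log\big(1-2v(\delta)\big)+\int_\delta^\infty\frac{2d\,v}{1-2v}\frac{dr}r=O(\Lambda).
$$
The stated expansions follow. In particular $P_\infty\asymp1$, $|U_\infty|\asymp\varepsilon$ and $\Theta_\infty\asymp\theta$, so the errors $O(r^{-2})$ are relative errors.

**(c)** In case (S), the restriction of $\mathcal TY$ to any interval $[0,r_0]$ depends only on the restriction of $Y$ to that interval.

*Analyticity.* Let $\mathcal A$ be the Banach algebra of bounded even holomorphic functions on $\{|r|<\frac12\}$. It contains $w$, $1/w$ and $m$. The operators $S_i$ are bounded on $\mathcal A$ by (3.2), and $I$ is bounded by the Schwarz lemma.

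When $P_*=1$, these facts and evaluation at $0$ are all that Section 4 uses. So for small $\theta$, the same iterates $\mathcal T^nY_*$ also converge in $\mathcal A^3$, with norm $O(1)$. Thus $P,v,\Theta$ extend to elements of $\mathcal A$, with $\|v\|_{\mathcal A}\lesssim\theta$. Since $v$ is even and $v(0)=0$, we get $|v|+|Dv|\lesssim\theta r^2$ for $r\le\frac14$. For larger $r$ this follows from (a).

*Uniqueness.* Take another profile as in (c), and put $\tilde W=\tilde v/(\theta w)$ and $\tilde h=\tilde H/(\theta w)$. Then $(\tilde W-W)/r$ and $(\tilde h-h)/r^2$ are bounded near $0$. Since $\gamma=\frac12$, the triple
$$
\tilde Y(r)=Y(r)+\big(0,\ \tilde W-W,\ \tilde h-h\big)\big(\min(r,r_0)\big)
$$
tends to $Y$ in norm as $r_0\to0$. It therefore lies in $\mathcal B$ for small $r_0$.

The second profile satisfies (2.1) and (2.4), and $V$ does not enter $W^+$ or $h^+$ when $\alpha=0$. Hence the last two components of every $\mathcal T^n\tilde Y$ equal $(\tilde W,\tilde h)$ on $[0,r_0]$. Since $\mathcal T^n\tilde Y\to Y$, the two profiles agree on $[0,r_0]$. By ODE uniqueness they agree everywhere.

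**(d)** Here $\gamma=\beta$ and $\eta\le\zeta$. Since $\|\phi\|_\beta\lesssim\zeta$, for $r\le1$ we have
$$
P=r^\beta w^{\beta/2}e^\phi=e^{\phi(0)}r^\beta\big(1+O(\zeta r^\beta)\big).
$$
Setting $r=\delta$ gives $A:=e^{\phi(0)}\delta^\beta=1+O(\zeta)$. The expansion of $U$ follows from $\|v\|_\beta\lesssim\alpha$, and that of $\Theta$ follows from (a). Finally, (2.1) can be written
$$
D\log P=\frac{2(D+d)v}{1-2v}.\tag{5.2}
$$
With (5.1) this gives $|P'|\lesssim\beta r^{\beta-1}$, so $P$ is Hölder continuous with exponent $\beta$.

**(e)** The scaling (2.3) multiplies $P_\infty$ by $p$ and fixes $J=(P_\infty U_\infty,\ P_\infty^2\Theta_\infty)$. In the coordinates $(P_\infty,J)$, each set of data is therefore the product of $(0,\infty)$ with the set of values of $J$ for $p=1$.

*Case (S).* After cancelling $\theta$ in $\Theta/\theta$ and $N_i/\theta$, the map $\mathcal T$ is smooth in $(\theta,Y)$ near $(0,Y_*)$. At $\theta=0$ it equals $\mathcal T_0$. By the implicit function theorem, $J$ is smooth in $\theta$ near $0$. Its first component is $-2R\theta+O(\theta^2)$, so its values form an embedded arc when $c_0$ is small.

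*Case (C).* For small $a>0$, take $\gamma=\delta=a$ and $(\alpha,\theta)=(az_1,a^{3/2}z_2)$ with $z\in[1,2]^2$. Then $\zeta,\eta\lesssim\sqrt a$ and $\beta>\gamma$. The function $P_*\in X_\gamma$ depends continuously on $\beta$, because $\partial_\beta P_*=\frac12m^{\beta/2}\log m$ is bounded in $X_\gamma$ locally uniformly in $\beta>\gamma$. The iterates $\mathcal T^nY_*$ are thus continuous in $z$, and so is their uniform limit.

By (b), for small $a$ the continuous map
$$
\Phi(z)=\Big(\frac{J_1}{2d\nu a},\ \frac{C_VJ_2}{2(d-2)\kappa a^{3/2}}\Big)
$$
differs from the identity by at most $\frac14$ in each coordinate. For $z^0\in[\frac54,\frac74]^2$, the map $z\mapsto z^0+z-\Phi(z)$ sends $[1,2]^2$ into itself. Brouwer's theorem gives a solution of $\Phi(z)=z^0$. So the values of $J$ cover a rectangle. ∎

## 6. Comparison with the printed statements of [1]

For fixed $p=P_0$, case (S) gives all the conclusions of [1, Theorem 3.2]. The hypothesis of [1, Theorem 4.2] implies (C) and $p,\Theta_0\le1$, and then (a) implies the bounds stated there. Restricting to $a<P_\infty<2a$ in the proof of (e) keeps $p,\delta,\Theta_0$ small, so an open set of data is also obtained within the parameter range of [1]. We read the remainders at infinity in [1] as statements about a fixed profile; part (b) makes their dependence on the parameters explicit.

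We have corrected three misprints.

- The bound on $|U|$ in Theorem 1.1 of [1] should have numerator $r^2$, as in Theorem 3.2.
- In Theorem 4.2, $U_\infty$ is positive, as in Theorem 1.2.
- In Theorem 4.2, the component that is only Hölder continuous is $P$.

There is also one substantive correction. The cavitating theorems of [1] state that
$$
P=p(r/\delta)^\beta+O\big((r/\delta)^{\beta+1+d\alpha}\big).
$$
No profile with the other stated properties has this expansion. Indeed, suppose $P\sim c_1r^\beta$ with $c_1>0$. The momentum equation in (2.4) reads
$$
\nu(D+d)(v-\alpha)=P\big(R\Theta-\tfrac12r^2v\big)+N_1,\qquad N_1\ge0 .
$$
On a small interval $(0,r_1)$ we have $P,\Theta>0$, $v<\frac12$ and $r^2v\le R\Theta$. There the right side is at least $\frac12RP\Theta$, so $v>\alpha$. Then (5.2) gives
$$
D\log(P/r^\beta)\ge RP\Theta/\nu .
$$
Integrating, we find $P-c_1r^\beta\ge c_2r^{2\beta}$ near $0$, for some $c_2>0$. Since $2\beta<\beta+1+d\alpha$, the printed remainder is impossible, and the order $r^{2\beta}$ in (d) is sharp.

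The factor $A$ in (d) is also necessary. If $\alpha\delta^2/\Theta_0$ is small, which the hypotheses allow, then (a) lets us take $r_1=\delta$. In that case $P/r^\beta$ is strictly increasing on $(0,\delta)$, so $A<1$.
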